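\documentclass[12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{mathrsfs, amssymb, array}
\usepackage[colorlinks]{hyperref}

\newcommand{\OOO}{\mathscr{O}}
\newcommand{\CCC}{\mathscr{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\pp}{\mathrm{p}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\Eu}{\operatorname{Eu}}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

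\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{case}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\title{$G$-del Pezzo threefolds via a pencil of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Prokhorov's classification of $G$-del Pezzo
threefolds. It does not use the minimal model program.
A single pencil of del Pezzo surfaces shows that the class group is the
orthogonal complement of a connected subdiagram of a Dynkin diagram.
The list of cases and the birational models are then read off from
that subdiagram.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\begin{case}
A \emph{del Pezzo threefold} is a projective threefold $X$ with terminal
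Gorenstein singularities such that $-K_X=2A$, where $A$ is an ample Cartier
divisor. Its \emph{degree} is $d:=A^3$. The ground field is algebraically
closed of characteristic $0$. Let $G$ be a finite group of automorphisms of
$X$, or the absolute Galois group of a field over which $X$ is defined.
One calls $X$ a \emph{$G$-del Pezzo threefold} if $\rk\Cl(X)^G=1$.
Such varieties are among the end products of the equivariant minimal model
program. Only the action of $G$ on the lattice $\Cl(X)$ will matter, so by
the Lefschetz principle we work over $\CC$.
\end{case}

\begin{case}
We recall the invariants introduced in \cite{Pro}. Fix a smooth surface
$S\in|A|$. It is a del Pezzo surface of degree $d$, with root system
\[
\Delta:=\{\alpha\in\Pic(S)\mid \alpha^2=-2,\ \alpha\cdot K_S=0\}.
\]
We shall see that restriction embeds $\Cl(X)$ in $\Pic(S)$. Put
\[
\rr:=\rk\Cl(X),\qquad \Delta':=\Delta\cap\Cl(X)^\perp,\qquad
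\Delta'':=\Delta\cap\Cl(X).
\]
A \emph{plane} is a surface $\Pi\subset X$ with $A^2\cdot\Pi=1$ on which
$|A|$ has no base point. The number of planes is denoted by $\pp$, and $X$ is
\emph{primitive} if $\pp=0$. When all singular points of $X$ are nodes, $\s$
is their number and $\hh$ is the Hodge number $h^{1,2}$ of the blowup of $X$
at the nodes.
\end{case}

\begin{case}\label{names}
A primitive del Pezzo threefold of degree $d$ is said to be of type
\begin{itemize}
\item[$V_d$] if $\Cl(X)=\ZZ A$, where $d\le5$;
\item[$Q_d$] if $\rr=2$ and a $\QQ$-factorialization is a quadric bundle over
$\PP^1$ with irreducible fibers;
\item[$R_d$] if $\rr=2$ and a $\QQ$-factorialization is a $\PP^1$-bundle over
$\PP^2$;
\item[$R_d^*$] if $\rr=3$ and a $\QQ$-factorialization is a $\PP^1$-bundle over
$(\PP^1)^2$.
\end{itemize}
The base of the bundle is denoted by $Z$. For $V_d$ and $\PP^3$ we let $Z$ be
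a point.
\end{case}

\begin{theorem}\label{main}
Let $X$ be a del Pezzo threefold of degree $d$.
\begin{enumerate}
\item
There are a primitive del Pezzo threefold $X_0$ of degree $d+k$, a
$\QQ$-factorialization $\bar X\to X_0$, and a diagram
\begin{equation}\label{diagram}
X\overset{\xi}{\longleftarrow}\hat X\overset{\sigma}{\longrightarrow}
\bar X\overset{f}{\longrightarrow}Z,
\end{equation}
where $\xi$ is a $\QQ$-factorialization, $\sigma$ is the blowup of $k\ge0$
distinct smooth points, and $f$ is as in \textup{\ref{names}}.
The possibilities are given in the table below, whose entries are the pairs
$\Delta'',\,\pp$. One has $\rr=10-d-\rk\Delta'$.
The threefold $V_5$ is smooth, $R_6$ is the smooth divisor
$V_6\subset\PP^2\times\PP^2$ of bidegree $(1,1)$, and $R_6^*\simeq(\PP^1)^3$.
\item
If $X$ is a $G$-del Pezzo threefold, then the entries in brackets do not occur.
\item
If $d\le4$ and $X$ has only nodes, then
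\[
\s=\rr-1+\hh_d-\hh,\qquad\text{where}\quad
(\hh_1,\hh_2,\hh_3,\hh_4)=(21,10,5,2).
\]
Here $\hh\le\hh_m$ if $X_0=V_m$ with $m\le4$, and $\hh\le1$ if $X_0=Q_4$.
If $\Delta'$ is of type $\rA$, then $\hh=0$.
\end{enumerate}
\end{theorem}

\begin{center}
\footnotesize
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c||c|c|c|c|c|c|c|c}
\hline
$X_0$&$Z$&$\Delta'$&$d=1$&$2$&$3$&$4$&$5$&$6$&$7$&$8$\\
\hline
$V_1$&$\pt$&$\rE_8$&$-,\,0$&&&&&&&\\
$V_2$&$\pt$&$\rE_7$&$\rA_1,\,2$&$-,\,0$&&&&&&\\
$V_3$&$\pt$&$\rE_6$&$\rA_2,\,6$&$-,\,2$&$-,\,0$&&&&&\\
$V_4$&$\pt$&$\rD_5$&$\rA_3,\,12$&$\rA_1,\,4$&$[-,\,1]$&$-,\,0$&&&&\\
$V_5$&$\pt$&$\rA_4$&$\rA_4,\,20$&$\rA_2,\,6$&$[\rA_1,\,2]$&$[-,\,1]$&$-,\,0$&&&\\
$\PP^3$&$\pt$&$\rA_1$&$\rE_7,\,126$&$\rD_6,\,32$&$\rA_5,\,15$&
$\rA_1{\times}\rA_3,\,8$&$[\rA_2,\,4]$&$[\rA_1,\,2]$&$[-,\,1]$&$-,\,0$\\
\hline
$Q_1$&$\PP^1$&$\rD_7$&$-,\,0$&&&&&&&\\
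$Q_2$&$\PP^1$&$\rD_6$&$2\rA_1,\,4$&$\rA_1,\,0$&&&&&&\\
$Q_4$&$\PP^1$&$\rD_4$&$\rD_4,\,24$&$3\rA_1,\,8$&$-,\,3$&$-,\,0$&&&&\\
\hline
$R_1$&$\PP^2$&$\rA_7$&$-,\,0$&&&&&&&\\
$R_2$&$\PP^2$&$\rA_6$&$\rA_1,\,2$&$-,\,0$&&&&&&\\
$R_3$&$\PP^2$&$\rA_5$&$\rA_1{\times}\rA_2,\,8$&$\rA_1,\,2$&$\rA_1,\,0$&&&&&\\
$R_5$&$\PP^2$&$\rA_3$&$\rD_5,\,40$&$\rA_1{\times}\rA_3,\,12$&$[2\rA_1,\,5]$&
$[-,\,2]$&$[-,\,0]$&&&\\
$R_6$&$\PP^2$&$\rA_2$&$\rE_6,\,72$&$\rA_5,\,20$&$2\rA_2,\,9$&$2\rA_1,\,4$&
$[\rA_1,\,1]$&$\rA_1,\,0$&&\\
\hline
$R_2^*$&$(\PP^1)^2$&$\rA_5$&&$\rA_2,\,0$&&&&&&\\
$R_4^*$&$(\PP^1)^2$&$\rA_3$&&&&$2\rA_1,\,0$&&&&\\
$R_6^*$&$(\PP^1)^2$&$\rA_1$&&&&&&$\rA_2,\,0$&&\\
\hline
\end{tabular}
\end{center}

\begin{remark}
The forty entries without brackets are the forty rows of the main theorem of
\cite{Pro}. The descriptions of $X$ to which that table refers are recovered
in \ref{descriptions}. There are two small differences. For $\PP^3$ the
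definition gives $\Delta'=\rA_1$, while the table of \cite{Pro} has a dash.
For $Q_4$ we get $2\le\s\le3$ in place of $1\le\s\le3$.
As in \cite{Pro}, the theorem is a list of possibilities.
For examples see \cite{Pro}, \cite{JP}, \cite{KP}.
\end{remark}

\begin{case}
Prokhorov's proof runs the minimal model program on a $\QQ$-factorialization
of $X$. It relies on flops, on the classification of extremal contractions
\cite{Cut}, \cite{CJR}, on the classification for $\rr=2$ \cite{JP}, and on
Namikawa's smoothing theorem \cite{Nam}, and it treats several ranges of $\rr$
separately. The closest later work is that of Kuznetsov and Prokhorov
\cite[Th.~1.6, 1.7, 1.9]{KP}. They obtain the primitive models and the
irreducibility of $\Delta'$ in every dimension, again by classifying extremal
contractions and using flops. The grouping of the table into series is taken
from their paper.

None of these tools is needed below. We take a pencil in $|A|$ whose base
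locus is an elliptic curve $C$, and make three observations.
\begin{enumerate}
\item
$\Cl(X)$ is the Picard group of the generic member. Hence it is the
orthogonal complement of a set of simple roots
(Proposition \ref{parabolic}).
\item
Restriction to $C$ gives a height function of trace at most $1$.
This forces the set of simple roots to be connected
(Theorem \ref{connected}).
\item
A rational curve cannot degenerate to a curve containing $C$. Hence linear
systems of rational curves extend from $S$ to $X$ (Lemma \ref{lifting}).
This yields the planes and the maps in \eqref{diagram} directly.
\end{enumerate}
The group $G$ is dealt with in a few lines in \ref{group}.

Several ingredients have a history. For smooth $X$ and very ample $A$,
Picard--Lefschetz theory shows that the monodromy is an irreducible Weyl group
(\cite[Exp.~XIX]{SGA}, see also \cite{Lvo}). Our height argument replaces this
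in the presence of singularities and base points. Restriction to an
anticanonical elliptic curve is the familiar period map, cf.\ \cite{Loo},
\cite{FMW}. The equations in Lemma \ref{planes} are those of the simplest
unprojection \cite{PR}. The divisibility argument in \ref{group} is used in
\cite{Pro} for $d\ge4$. The count of nodes is the usual Euler characteristic
computation \cite{Cle}, \cite{Pro}.
\end{case}

\section{Preliminaries}

The pull-backs and restrictions of $A$ are again denoted by $A$.

\begin{case}\label{terminal}
\textbf{Singularities.}
Terminal Gorenstein threefold singularities are isolated rational hypersurface
double points \cite{Reid}. On a threefold with such singularities,
$\QQ$-Cartier Weil divisors are Cartier \cite[Lemma 5.1]{Kaw}.
A projective birational morphism $Y\to X$ with $Y$ normal is \emph{small} if it
contracts no divisor. It is then crepant and an isomorphism over the smooth
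locus, $\Cl(Y)=\Cl(X)$, and $Y$ is terminal Gorenstein.
It is a \emph{$\QQ$-factorialization} if moreover $Y$ is $\QQ$-factorial.
\end{case}

\begin{case}\label{system}
\textbf{The system $|A|$} (\cite{Shin}, \cite{Fuj}, \cite{IP}).
One has $h^0(X,A)=d+2$ and $H^i(X,\OOO_X)=0$ for $i>0$.
A general member of $|A|$ is smooth. The system has one base point if $d=1$,
is free if $d\ge2$, and is very ample if $d\ge3$.

The following is needed only for counting nodes. For $d=1,2,3,4$ the threefold
$X$ is a complete intersection $X_6\subset\PP(1^3,2,3)$,
$X_4\subset\PP(1^4,2)$, $X_3\subset\PP^4$, $X_{2,2}\subset\PP^5$, respectively,
lying in the smooth locus of the ambient space.
A smooth del Pezzo threefold of degree $1,\dots,5$ has $b_2=1$ and
$h^{1,2}=21,10,5,2,0$, respectively.
\end{case}

\begin{case}\label{fujita}
\textbf{Varieties of minimal degree} (\cite[Ch.~I, \S\S4--5]{Fuj}).
If $L$ is an ample line bundle on an integral projective variety of dimension
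$m$, then $h^0(L)\le L^m+m$. If equality holds, then $L$ is very ample.
A nondegenerate threefold of degree $3$ in $\PP^5$ is a rational normal scroll,
possibly a cone, so it is swept out by planes.
\end{case}

\begin{case}\label{surfaces}
\textbf{Del Pezzo surfaces} (\cite[Ch.~8]{Dol}).
A class $D\in\Pic(S)$ with $D^2=-1$, $D\cdot A=1$ is the class of a
$(-1)$-curve and is called a \emph{line}. A class with $D^2=0$, $D\cdot A=2$
defines a conic bundle and is called a \emph{conic}.
The isometries of $\Pic(S)$ fixing $A$ form the Weyl group $\W(\Delta)$.

If $S\not\simeq(\PP^1)^2$, then $S$ is a blowup of $\PP^2$ at $n=9-d$ points.
This gives a \emph{standard basis} $\h,\e_1,\dots,\e_n$, and $\W(\Delta)$
permutes the standard bases. Put $\f_i:=\h-\e_i$ and
$\e_I:=\sum_{i\in I}\e_i$. Up to sign, the roots are
\begin{equation}\label{roots}
\e_i-\e_j,\qquad \h-\e_I\ \ (|I|=3),\qquad 2\h-\e_I\ \ (|I|=6),\qquad
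A-\e_i\ \ (\text{if } n=8).
\end{equation}
The simple roots are $\alpha_i=\e_i-\e_{i+1}$ for $1\le i<n$ and, if $n\ge3$,
$\alpha_0=\h-\e_1-\e_2-\e_3$. The Dynkin diagram is the chain
$\alpha_1,\dots,\alpha_{n-1}$ with $\alpha_0$ joined to $\alpha_3$
(for $n=3$ the vertex $\alpha_0$ is isolated).
For $n\ge3$ the classes $\alpha_0,\dots,\alpha_{n-1},\e_n$ form a basis of the
unimodular lattice $\Pic(S)$. The vectors of the dual basis that correspond to
$\alpha_0,\alpha_1,\alpha_2,\e_n$ are
\begin{equation}\label{dual}
\h,\qquad \f_1,\qquad \f_1+\f_2,\qquad A.
\end{equation}
\end{case}

\begin{case}\label{steinberg}
\textbf{Reflection groups} (\cite[1.12]{Hum}).
The pointwise stabilizer of a subspace in a Weyl group is generated by the
reflections in the roots orthogonal to that subspace. These roots form a
subsystem conjugate to one generated by a set of simple roots.
\end{case}

\section{Root systems}

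\begin{lemma}\label{pencil}
Let $V$ be a normal projective variety with a pencil of ample Cartier divisors
of class $L$. Assume that the base scheme $C$ is smooth and irreducible of
codimension $2$. Then all members of the pencil are prime divisors, and
$\Cl(V)$ restricts isomorphically onto the class group of the generic member.
\end{lemma}

\begin{proof}
By ampleness every component of a member contains $C$. The member is smooth
along $C$, so it is prime. The blowup of $C$, with exceptional divisor $\CCC$,
has class group $\Cl(V)\oplus\ZZ\CCC$ and is fibered over $\PP^1$ with prime
fibers of class $L-\CCC$. The class group of the generic fiber is the quotient
by this class.
\end{proof}

\begin{case}\label{setup}
\textbf{The pencil.}
There is a smooth curve $C\in|{-}K_S|$ such that $\Pic(S)\to\Pic(C)$ is
injective. Indeed, blow up $d-1$ general points of $S$ and apply
Lemma \ref{pencil} to the anticanonical pencil of the resulting del Pezzo
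surface of degree $1$. A nonzero class is nontrivial on the generic member,
hence on all but finitely many members. There are only countably many classes.

Since $H^1(X,\OOO_X)=0$, the elliptic curve $C$ is the base scheme of a pencil
in $|A|$ containing $S$. Let $\tilde X\to\PP^1$ be the fibration obtained by
blowing up $C$. Let $\KK:=\CC(\PP^1)$, let $S_\KK$ be the generic fiber, and
let $\Gamma:=\operatorname{Gal}(\bar\KK/\KK)$. Specialization identifies the
lattice $\Pic(S_{\bar\KK})$ with $\Pic(S)$, compatibly with restriction from
$X$ and to $C$. Thus $\Gamma$ acts on $\Pic(S)$ through $\W(\Delta)$, and
there is a $\Gamma$-equivariant embedding
\begin{equation}\label{period}
\Pic(S)=\Pic(S_{\bar\KK})\hookrightarrow\Pic(C_{\bar\KK}).
\end{equation}
\end{case}

\begin{proposition}\label{parabolic}
Restriction identifies $\Cl(X)$ with $\Pic(S)^\Gamma=(\Delta')^\perp$, and
$\Gamma$ acts through $\W(\Delta')$. In particular $\rr=10-d-\rk\Delta'$.
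If $S\not\simeq(\PP^1)^2$, then in a suitable standard basis $\Delta'$ is
generated by a set $J$ of simple roots.
\end{proposition}

\begin{proof}
The points of $C$ are $\KK$-points of $S_\KK$, so
$\Pic(S_\KK)=\Pic(S_{\bar\KK})^\Gamma$. By Lemma \ref{pencil} this group is
$\Cl(X)$. By \ref{steinberg} the image of $\Gamma$ lies in $\W(\Delta')$.
Therefore
$\Cl(X)\subset(\Delta')^\perp\subset\Pic(S)^\Gamma=\Cl(X)$.
The last assertion also follows from \ref{steinberg}.
\end{proof}

For a finite cover $B\to\PP^1$ by a smooth curve put
$Y:=\tilde X\times_{\PP^1}B$ and $\CCC:=C\times B\subset Y$.
The fibers of $Y\to B$ are prime divisors, and $Y$ is normal and smooth
along $\CCC$.

\begin{lemma}\label{rational}
Let $T\subset Y$ be the closure of an effective divisor on the generic fiber
whose geometric components are rational curves. Then $T$ contains no curve
$C\times\{b\}$. Consequently, the divisor $T|_\CCC$ is the closure of its
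generic fiber.
\end{lemma}

\begin{proof}
After a further finite base change, each component of $T$ is dominated over $B$
by a blowup of $\PP^1\times B$. So every fiber of $T\to B$ is a union of
rational curves.
\end{proof}

\begin{case}\label{height}
\textbf{The height.}
Fix an origin $o\in C$. A point $x\in C(\bar\KK)$ is a morphism $x:B\to C$ for
some cover $B\to\PP^1$, say of degree $N$. Put $q(x):=(\deg x)/N$. This does
not depend on $B$. It is a nonnegative quadratic form on $C(\bar\KK)$, because
$\deg x$ is proportional to $\int_B x^*\omega\wedge\overline{x^*\omega}$, where
$\omega$ is the invariant differential, and $x^*\omega$ is additive in $x$.

For $\lambda\in\Pic(S)$ let $x_\lambda\in C(\bar\KK)$ be the sum, in the group
law, of a divisor in the class $\lambda|_{C_{\bar\KK}}$. Put
$q(\lambda):=q(x_\lambda)$. If $\lambda\in\Cl(X)$, then $x_\lambda$ is
constant, so $q(\lambda)=0$. Conversely, if $x_\lambda$ is constant, then
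$\lambda$ is $\Gamma$-invariant by \eqref{period}. The point $x_\lambda$ is
defined over an extension of $\KK$ whose degree is the length of the orbit
$\Gamma\lambda$. Hence
\begin{equation}\label{lower}
q(\lambda)\ge 1/|\Gamma\lambda|\qquad\text{for all }\lambda\notin\Cl(X).
\end{equation}
\end{case}

\begin{lemma}\label{trace}
For a standard basis, $\sum q(\e_i)-q(\h)\le1$.
\end{lemma}

\begin{proof}
Write $x_i:=x_{\e_i}$ and choose $\tau\in C(\bar\KK)$ with $3\tau=x_{\h}$.
Embed $C$ in $\PP^2$ by $|3o|$. The contraction $g:S_{\bar\KK}\to\PP^2$ of the
$\e_i$ restricts on $C_{\bar\KK}$ to the map given by the complete system
$|3[\tau]|$. So we can choose coordinates in which $g(c)=c-\tau$ for
$c\in C$. Take a cover $B\to\PP^1$, of degree $N$, over which $g$, $\tau$ and
the $\e_i$ are defined. Then $g$ is a rational map $Y\dashrightarrow\PP^2$.

Let $H\subset Y$ be the pull-back of a general line. It is a prime divisor by
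Bertini's theorem. Let $E_i\subset Y$ be the closure of the curve $\e_i$.
Pulling back the cubic $C\subset\PP^2$ we get
\begin{equation}\label{cubic}
3H\sim\CCC+\textstyle\sum E_i+F,
\end{equation}
where $F$ is a nonnegative sum of fibers.

Intersect this with the graph $\gamma\subset\CCC$ of $\tau$.
By Lemma \ref{rational}, $H|_\CCC$ is a sum of three fibers of the map
$(c,b)\mapsto c-\tau(b)$. The curve $\gamma$ is also a fiber of this map, so
$H\cdot\gamma=0$. By the same lemma $E_i|_\CCC$ is the graph of $x_i$, so
$E_i\cdot\gamma=\deg(x_i-\tau)$. The class of $\CCC$ is $A$ minus the pull-back
of a point of $\PP^1$, so $\CCC\cdot\gamma=d\deg\tau-N$.
Thus \eqref{cubic} gives
\[
\textstyle\sum q(x_i-\tau)+d\,q(\tau)\le1.
\]
Since $A=3\h-\sum\e_i$, the point $\sum x_i-9\tau$ is constant. So the left
side equals
\[
\textstyle\sum q(x_i)-18q(\tau)+(n+d)q(\tau)=\sum q(x_i)-9q(\tau)
=\sum q(\e_i)-q(\h).\qedhere
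\]
\end{proof}

\begin{theorem}\label{connected}
The subdiagram $J$ has at most one connected component.
\end{theorem}

\begin{proof}
We may assume that $n\ge3$. For a subspace of $\Pic(S)\otimes\RR$ on which the
intersection form is nondegenerate, the \emph{trace} of $q$ is the number
$\sum q(v_i)/(-v_i^2)$. Here $(v_i)$ is any basis orthogonal for the
intersection form, and the result does not depend on it.

The space $\Pic(S)\otimes\RR$ is the orthogonal sum of $\Cl(X)\otimes\RR$ and
of the spans of the components of $J$. The total trace is at most $1$ by
Lemma \ref{trace}. The first summand has trace $0$, and each of the others has
positive trace by \eqref{lower}. The Dynkin diagram has at most one branch
vertex, so among any two components one is a chain. It is therefore enough to
show that a component which is a chain $\beta_1,\dots,\beta_m$ has trace at
least $1$.

By \ref{surfaces} there is $\lambda\in\Pic(S)$ with $\lambda\cdot\beta_1=1$
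which is orthogonal to all other simple roots. Its $\W(\Delta')$-orbit
consists of the classes $\lambda_i=\lambda+\beta_1+\dots+\beta_i$, where
$0\le i\le m$. Hence $q(\lambda_i)\ge1/(m+1)$ by \eqref{lower}.
Write $\beta_i=\varepsilon_i-\varepsilon_{i-1}$ in an auxiliary space with an
orthogonal basis $\varepsilon_0,\dots,\varepsilon_m$, $\varepsilon_i^2=-1$.
Modulo $\Cl(X)\otimes\RR$, the class $\lambda_i$ is the orthogonal projection
of $\varepsilon_i$ to the span of the chain. So the trace of $q$ on this span
is $\sum q(\lambda_i)\ge1$.
\end{proof}

\section{Planes and fibrations}

\begin{lemma}\label{lifting}
Let $D\in\Cl(X)$. Assume that $D|_S$ is a line, a conic, the class $\h$ of a
standard basis, or the class of bidegree $(1,1)$ on $S\simeq(\PP^1)^2$.
Then the restriction $H^0(X,D)\to H^0(S,D)$ is bijective.
\end{lemma}

\begin{proof}
On $S$ and on $S_{\bar\KK}$ the class $D$ contains a smooth rational curve, and
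all members of $|D|$ have rational components. By Serre duality
$H^0(D-A)=H^1(D-A)=0$ on these surfaces. So $D-A$ is not effective on $X$,
which gives injectivity, and
\[
H^0(S,D)=H^0(C,D),\qquad H^0(S_\KK,D)=H^0(C,D)\otimes\KK.
\]
Thus any effective divisor $\delta\sim D|_C$ on $C$ is cut out by a member of
$|D|$ on $S_\KK$. Let $T\subset\tilde X$ be its closure. Then $T\sim D+mF$,
where $F$ is a fiber. By Lemma \ref{rational} we have
$T|_\CCC=\delta\times\PP^1$. Intersecting with $\{c\}\times\PP^1$ gives $m=0$.
So the image of $T$ in $X$ is a member of $|D|$ that cuts out $\delta$.
\end{proof}

\begin{lemma}\label{planes}
Planes on $X$ correspond bijectively to lines $\ell\in\Cl(X)$.
For each of them there are a del Pezzo threefold $X_1$ of degree $d+1$,
a smooth point $P\in X_1$, and a small morphism $\operatorname{Bl}_PX_1\to X$
which maps the exceptional divisor onto the plane.
\end{lemma}

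\begin{proof}
By Lemma \ref{lifting} the class $\ell$ contains a unique effective divisor
$\Pi$. It has degree $1$, so it is prime. If $d=1$, then it misses the base
point, because $\ell|_C\not\sim A|_C$. Conversely, let $\Pi$ be a plane.
Three general sections of $A$ define a finite birational morphism
$\Pi\to\PP^2$. Hence $(\Pi,A)\simeq(\PP^2,\OOO(1))$, and $\Pi\cap S$ is a line.

Near a singular point of $X$ on $\Pi$, embed $X$ in a smooth fourfold $M$ so
that $\Pi=\{x=y=0\}$ and $X=\{xu=yv\}$. The only common zero of $x,y,u,v$ is
the singular point. Replace this piece of $X$ by
\[
\{xw_1=vw_0,\ \ yw_1=uw_0\}\subset M\times\PP^1.
\]
This replaces the point by $\PP^1$ and changes nothing else. The result is a
local complete intersection, smooth in codimension $1$, hence normal.
The equation $w_0=0$ defines a relatively ample Cartier divisor which maps
isomorphically onto $\Pi$. Doing this at all such points we get a small
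morphism $X'\to X$ and a relatively ample Cartier divisor $E\simeq\PP^2$.
In particular $X'$ is smooth along $E$, and $\OOO_E(E)=\OOO(-1)$ by adjunction.

The class $A+E$ is trivial on $E$ and positive on every curve not in $E$.
By Kawamata--Viehweg vanishing $H^1(X',A)=0$, so $A+E$ has a section with no
zeros on $E$. As $A$ is semiample, so is $A+E$. The associated morphism
$X'\to X_1$ contracts exactly $E$. By the Castelnuovo--Kodaira criterion it is
the blowup of a smooth point $P$. The class $A+E$ descends to an ample Cartier
class $A_1$ with $-K_{X_1}=2A_1$ and $A_1^3=d+1$.
\end{proof}

\begin{case}\label{iterate}
In this construction $S$ is mapped onto a smooth surface $S_1\in|A_1|$ by the
contraction of $\ell$, and $\Cl(X)=\Cl(X_1)\oplus\ZZ\ell$. In particular $X$
and $X_1$ have the same $\Delta'$.

Given pairwise orthogonal lines $\ell_1,\dots,\ell_k\in\Cl(X)$, we can thus
contract them in turn and obtain a del Pezzo threefold $X_0$ of degree $d+k$.
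\emph{For any small morphism $\bar X\to X_0$, a blowup $\hat X$ of $\bar X$ at
$k$ distinct smooth points has a small morphism to $X$.}
Indeed, by induction there is such a morphism $\hat X_1\to X_1$. It is an
isomorphism over the smooth point $P$. The point $P\in S_1$ lies on none of
the other $k-1$ planes, because $\ell_1$ is disjoint from the other lines.
Take $\hat X:=\operatorname{Bl}_P\hat X_1\to\operatorname{Bl}_PX_1\to X$.
If $\bar X$ is factorial, then so is $\hat X$.
\end{case}

\begin{lemma}\label{fibration}
Let $g:S\to Z$ be a conic bundle over $\PP^1$, or a birational morphism onto
$\PP^2$ or $(\PP^1)^2$. Assume that $\Cl(X)=\ZZ A\oplus g^*\Pic(Z)$.
Then $g$ extends to a morphism $f:\bar X\to Z$ from a $\QQ$-factorialization
of $X$. This is a quadric bundle with irreducible fibers if $Z=\PP^1$, and a
$\PP^1$-bundle otherwise.
\end{lemma}

\begin{proof}
By Lemma \ref{lifting}, $g$ extends to a rational map $X\dashrightarrow Z$.
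It is regular along the ample divisor $S$, hence outside a finite set.
Let $\bar X$ be the normalization of its graph, with projections $\xi$ to $X$
and $f$ to $Z$. The map $\bar X\to X\times Z$ is finite. So $A$ is $f$-ample,
and the fibers of $\xi$ are finite over $Z$. A general fiber $\Phi$ of $f$ lies
in the smooth locus of $\bar X$ and is smooth. It is irreducible, because it
meets $S$ in a fiber of $g$.

We claim that $\xi$ is small. An exceptional divisor lies in a fiber of $\xi$.
So it can exist only if $\dim Z=2$, and then it meets $\Phi$. In this case
$A\cdot\Phi=1$ and $|A|$ is free along $\Phi$. Hence $\Phi\simeq\PP^1$ and
$K_{\bar X}\cdot\Phi=-2=\xi^*K_X\cdot\Phi$. This is a contradiction, since all
discrepancies over $X$ are positive.

Thus $\Cl(\bar X)=\ZZ A\oplus f^*\Pic(Z)$, and $\bar X$ is factorial.
The class of a prime divisor disjoint from $\Phi$ lies in $f^*\Pic(Z)$.
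Since $f_*\OOO_{\bar X}=\OOO_Z$, such a divisor is the pull-back of a divisor
on $Z$. So $f$ is equidimensional, and it is flat because $\bar X$ is
Cohen--Macaulay.

If $\dim Z=2$, then each fiber is a Cohen--Macaulay curve of degree $1$ and
arithmetic genus $0$. So it is $\PP^1$, and $\bar X=\PP(f_*\OOO(A))$.
If $Z=\PP^1$, then all fibers are prime divisors of degree $2$, and $\Phi$ is a
smooth quadric because $-K_\Phi=2A$. By semicontinuity and \ref{fujita}, $A$
embeds each fiber as a quadric in $\PP^3$.
\end{proof}

\section{Primitive del Pezzo threefolds}

\begin{proposition}\label{primitive}
A primitive del Pezzo threefold is one of the threefolds $X_0$ in the table of
Theorem \textup{\ref{main}}, and $\Delta'$ is as shown there.
\end{proposition}

\begin{proof}
If $S\simeq\PP^2$, then $A/3\in\Cl(X)$ by Proposition \ref{parabolic}.
By \ref{terminal} this class is Cartier, but its cube is $1/3$, a
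contradiction. If $S\simeq(\PP^1)^2$, then in the same way $A/2$ is a Cartier
class with cube $1$. It has four independent sections by Lemma \ref{lifting}.
So $X\simeq\PP^3$ by \ref{fujita}, and $\Delta'=\rA_1$.

In the remaining cases we use that no line is orthogonal to $J$
(Lemma \ref{planes}). This excludes $n=1$ and $n=2$, where the line $\e_1$,
resp.\ $\h-\e_1-\e_2$, is orthogonal to $\Delta$. Let $n\ge3$, and recall that
$J$ is connected. If $\alpha_0\notin J$, then the lines $\e_1$ and $\e_n$ force
$\alpha_1,\alpha_{n-1}\in J$, so $J$ is the whole chain. If $\alpha_0\in J$ and
$n\ge4$, then $\e_n$ forces $\alpha_{n-1}\in J$, so
$\alpha_3,\dots,\alpha_{n-1}\in J$. If $\alpha_0\in J$ and $n=3$, then
$J=\{\alpha_0\}$. This leaves four shapes. The generators of
$\Cl(X)=J^\perp$ are given by \eqref{dual}.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
\hline
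omitted vertices&$d$&$\Delta'$&generators of $\Cl(X)$&type\\
\hline
none&$\le5$&$\Delta$&$A$&$V_d$\\
$\alpha_1$&$\le5$&$\rD_{n-1}$&$A,\ \f_1$&$Q_d$\\
$\alpha_0$&$\le6$&$\rA_{n-1}$&$A,\ \h$&$R_d$\\
$\alpha_1,\alpha_2$&$\le6$&$\rA_{n-2}$&$A,\ \f_1,\ \f_2$&$R_d^*$\\
\hline
\end{tabular}
\end{center}
The last column follows from Lemma \ref{fibration}.
The cases $Q_3$, $R_4$, and $R_d^*$ with $d$ odd are not primitive: there
$\Cl(X)$ contains the line $A-\f_1$, $A-\h$, and $A-\f_1+\frac{3-d}2\f_2$,
respectively. For $Q_5$ the class $A-\f_1=2\h-\e_2-\e_3-\e_4$ is the class $\h$
of another standard basis, so $Q_5$ is also of type $R_5$.
\end{proof}

\begin{lemma}\label{smooth}
The threefold $V_5$ is smooth, $R_6\simeq V_6$, and $R_6^*\simeq(\PP^1)^3$.
\end{lemma}

\begin{proof}
Suppose that $V_5\subset\PP^6$ has a double point. The projection from it is
generically finite onto a threefold of degree $3$ in $\PP^5$, which is swept
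out by planes. So $V_5$ contains a surface lying in a $\PP^3$. This surface is
a common component of two different hyperplane sections. But all hyperplane
sections are prime, because $\Cl(V_5)=\ZZ A$.

On $R_6$, Lemma \ref{lifting} applies to $\h$ and to
$A-\h=2\h-\e_1-\e_2-\e_3$. The second system is free of degree $1$ on a general
fiber of $f$. So the two systems map $X$ birationally onto a divisor in
$\PP^2\times\PP^2$ which dominates both factors. Since $h^0(A)=8$, the nine
products of their sections are linearly dependent. Hence the divisor has
bidegree $(1,1)$, the relation is unique, and the products span $H^0(A)$.
As $A$ is very ample, $X$ is isomorphic to this divisor. The bilinear form
defining it is nondegenerate, since $X$ contains no plane.

On $R_6^*$ the conics $\f_1$, $\f_2$ and $\f_3=A-\f_1-\f_2$ give in the same
way a birational map to $(\PP^1)^3$. The eight products of sections are then
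independent. They form a basis of $H^0(A)$, so the map is an isomorphism.
\end{proof}

\section{$G$-del Pezzo threefolds}

In this section we prove parts (i) and (ii) of Theorem \ref{main}.

\begin{case}
\textbf{The model.}
Choose pairwise orthogonal lines $\ell_1,\dots,\ell_k\in\Cl(X)$ with $k$ as
large as possible, and contract them as in \ref{iterate}. Then $X_0$ is
primitive. Proposition \ref{primitive} and \ref{iterate} give the diagram
\eqref{diagram} and the first three columns of the table.
If $X_0$ is of type $R^*$, then $k=0$, since otherwise we could replace
$\ell_k$ by the two orthogonal lines $\f_1-\ell_k$ and $\f_2-\ell_k$.
\end{case}

\begin{case}
\textbf{The system $\Delta''$.}
Let $\h,\e_1,\dots,\e_m$ be the standard basis used for $X_0$ in
Proposition \ref{primitive}. Complete it by the contracted lines
$\e_{m+1},\dots,\e_n$. This does not change $J$. If $X_0=\PP^3$ and $d\le7$, we
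take $m=2$ and $J=\{\alpha_1\}$, as for the types $R$.

Now $\Delta''$ consists of the roots \eqref{roots} orthogonal to $J$.
Below $i,j>m$. The roots $\e_i-\e_j$ and, for $d=1$, the roots $A-\e_i$ always
lie in $\Delta''$. The condition on a root $a\h-\sum b_t\e_t$, and the
remaining solutions up to sign, are as follows.
\begin{itemize}
\item[$V$:]
$b_1=\dots=b_m=a/3$. There are no other solutions.
\item[$Q$:]
$b_2=\dots=b_m=(a-b_1)/2$. We get $\h-\e_1-\e_i-\e_j$, and $2\h-\e_I$ with
$1\notin I\supset\{2,\dots,m\}$.
\item[$R$:]
$b_1=\dots=b_m$. We get $\h-\e_I$ and $2\h-\e_I$, where $I$ contains
$\{1,\dots,m\}$ or is disjoint from it.
\item[$R^*$:]
$b_3=\dots=b_n=a-b_1-b_2$. We get $\e_1-\e_2$ and, with $t=1,2$, the roots
$\e_t-\e_3$ for $d=6$, the root $\h-\e_3-\e_4-\e_5$ for $d=4$, and the roots
$2\h-\e_t-\e_3-\dots-\e_7$ for $d=2$.
\end{itemize}
These are the systems in the table. For example, let $X_0=R_6$ and $d=1$.
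A base of $\Delta''$ is $\alpha_0$, $\h-\e_4-\e_5-\e_6$,
$\alpha_4,\dots,\alpha_7$, of type $\rE_6$. Discarding in turn the roots that
involve $\e_8,\e_7,\e_6,\e_5,\e_4$ leaves $\rA_5$, $2\rA_2$, $2\rA_1$, $\rA_1$,
$\rA_1$.
\end{case}

\begin{case}
\textbf{The number of planes.}
By Lemma \ref{planes}, $\pp$ is the number of lines orthogonal to $J$.
Fix a row of the table not of type $R^*$, and let $N_d$ be the number of roots
of $\Delta''$ in degree $d$. For $d=1$ the lines are the classes $A+\alpha$
with $\alpha\in\Delta$. For $2\le d\le7$, the roots \eqref{roots} in degree
$d-1$ that involve $\e_{n+1}$ are $\pm(\ell-\e_{n+1})$, where $\ell$ is a line
in degree $d$, and in addition $\pm(A-\e_8)$ if $d=2$. Therefore
\[
\pp=N_1\ \ (d=1),\qquad \pp=\tfrac12(N_1-N_2)-1\ \ (d=2),\qquad
\pp=\tfrac12(N_{d-1}-N_d)\ \ (3\le d\le7).
\]
The remaining entries are primitive. Together with Lemma \ref{smooth} this
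proves (i).
\end{case}

\begin{case}\label{group}
\textbf{The group.}
Let $\rk\Cl(X)^G=1$ and $d\le7$. The intersection form on $\Cl(X)$ does not
depend on the smooth member $S$. So $G$ preserves this form and the class $A$,
and it permutes the planes. The sum of all planes is invariant, so its class
is $cA$ with $c\in\QQ$. Intersecting with a line on $S$ shows that
$c\in\ZZ$. Hence
\[
d\ \text{ divides }\ \pp.
\]
This excludes all the entries in brackets except $X=R_5$. In that case
$\rr=2$, so some element of $G$ acts by $-1$ on $A^\perp\subset\Cl(X)$.
It sends $\h$ to $\frac65A-\h$, which is not integral. This proves (ii).
\end{case}

\begin{case}\label{descriptions}
\textbf{Descriptions of $X$.}
We match our types with those named in the table of \cite{Pro}.

\emph{The case $\rr=2$.}
Let $L$ be the class $\h$ on $R_d$ with $d\ne5$, the conic $\f_1$ on $Q_d$, or a
line if $X_0=V_{d+1}$ with $d\le2$. Define $L'$ by
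\[
L+L'=\tfrac6dA,\qquad L+L'=\tfrac4dA,\qquad L+L'=\tfrac2dA,
\]
respectively. Then $L'\in\Cl(X)$ is a class of the same kind as $L$. For lines
and conics this is a numerical check. For $L=\h$ the class $L'$ is the image of
$\h$ under the Bertini or Geiser involution if $d\le2$, is $5\h-2\sum\e_i$ if
$d=3$, and is $2\h-\sum\e_i$ if $d=6$. On $R_5$ the class $L'=A-\h$ is a conic.
So Lemmas \ref{planes} and \ref{fibration} apply to $L'$ and give the second
contraction. The two resulting $\QQ$-factorializations have relatively ample
classes $L$ and $-L$. There are no others, since $\Cl(X)/\ZZ A$ has rank $1$.

\emph{The types $R^*$.}
On $R_2^*$ the conics in $\Cl(X)$ are the six classes $A+\alpha$ with
$\alpha\in\Delta''$. On $R_4^*$ they are $\f_1$, $\f_2$, $A-\f_1$, $A-\f_2$.
Two of them with product $1$ give a $\PP^1$-bundle over $(\PP^1)^2$.
Joining such pairs we get the hexagon and the square of \cite[\S4]{Pro}.

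\emph{Blowups of $V_6$.}
Either projection $V_6\to\PP^2$ exhibits $S$ as the blowup of $\PP^2$ at the
images of the centers of $\sigma$ and at three more points. So these images
are in general position.

\emph{Blowups of $\PP^3$.}
Here $|A|$ is the system of quadrics through the $8-d$ centers of $\sigma$.
No three centers are collinear, since $A$ is nef. No four are coplanar, since
$\xi$ is small. For $d=4$ the monomials $y_{ij}=x_ix_j$ identify $X$ with
$\{y_{12}y_{34}=y_{13}y_{24}=y_{14}y_{23}\}\subset\PP^5$.
For $d=3$ and $d=2$ this is the classical construction of the Segre cubic and
of the double solid branched in a Kummer quartic \cite[Ch.~VIII, \S2]{SR}.
\end{case}

\section{Appendix: the number of nodes}

We prove Theorem \ref{main}(iii). Let $X$ have only nodes, and let $d\le4$.

\begin{case}
By \ref{system}, perturbing the equations of $X$ gives a smooth del Pezzo
threefold, whose Euler number is $4-2\hh_d$. The perturbation replaces each
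node by a $3$-sphere. The blowup $X^\sharp\to X$ of the nodes replaces each of
them by a quadric. Hence $\Eu(X^\sharp)=4-2\hh_d+4\s$. On the other hand
$H^i(X^\sharp,\OOO)=0$ for $i>0$, so $b_1=0$, $b_2=\rr+\s$ and $b_3=2\hh$.
Thus $\Eu(X^\sharp)=2+2(\rr+\s)-2\hh$, and
\begin{equation}\label{nodes}
\s=\rr-1+\hh_d-\hh.
\end{equation}
\end{case}

\begin{case}
Over a node, a small morphism is an isomorphism or a small resolution.
The blowup of the node is obtained from a small resolution by blowing up a
smooth rational curve. Blowups of smooth points and of smooth rational curves
do not change $h^{1,2}$. So by Lemma \ref{planes} the threefolds $X_0$ and
$\bar X$ have only nodes and have the same $\hh$ as $X$.

If $\Delta'$ is of type $\rA$, then $\bar X$ is $\PP^3$, $V_5$, or a
$\PP^1$-bundle over a rational surface. Hence $\hh=0$.
If $X_0=V_m$ with $m\le4$, then \eqref{nodes} for $X_0$ gives $\hh\le\hh_m$.

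Finally, let $X_0=Q_4\subset\PP^5$. The conics $\f_1$ and $A-\f_1$ define a
dominant map to $(\PP^1)^2$. The products of their sections are therefore four
independent linear forms $z_{ij}$, and $X_0$ is the intersection of the cone
$z_{00}z_{11}=z_{01}z_{10}$ with another quadric $Q$. The vertex of the cone is
a line. Each point where this line meets $Q$ is singular on $X_0$, and it is a
node only if the line is transversal to $Q$ there. So $X_0$ has at least two
nodes, and \eqref{nodes} gives $\hh\le1$.
This completes the proof of Theorem \ref{main}. \qed
\end{case}

\end{document}
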